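# Resilient regenerating codes from lines in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rashmi, Shah, Ramchandran and Kumar constructed optimal regenerating codes that correct errors and erasures. Their codes cover the minimum-bandwidth (MBR) point for all parameters and the minimum-storage (MSR) point for $d\ge 2k-2$. We give a short proof of their theorem in which each node stores a polynomial restricted to a line. One formula defines both codes, reconstruction is one root count, and repair is one division with remainder. The same root count also yields MSR codes with $\beta=1$ in the boundary case $d=2k-3$.

## 1. The theorem and earlier proofs

Fix $1\le k\le d\le n-1$. A message of $B$ symbols from $\mathbb F=\mathbb F_q$ is stored on $n$ nodes, each holding $\alpha$ symbols. Following [1], the code is **$(s,t)$-resilient** if the two tasks below succeed whenever at most $s$ answers are erased and at most $t$ are replaced arbitrarily.

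- *Reconstruction:* recover the message from the contents of any $k+s+2t$ nodes.
- *Repair:* recover the exact content of any node from any $d+s+2t$ other nodes, called helpers. Each helper sends $\beta$ symbols computed from its own content.

An ordinary regenerating code is the case $s=t=0$. A code is **universally resilient** if reconstruction succeeds whenever $k+s+2t\le n$ and repair succeeds whenever $d+s+2t\le n-1$.

The following statement collects the results of [1]. Parts (a) and (b) form its main theorem.

**Theorem 1.**

**(a)** For every $\beta\ge1$ there are explicit linear universally resilient codes with these parameters:

| | range | $\alpha$ | $B$ | field |
|---|---|---|---|---|
| MBR | all $n,k,d$ | $d\beta$ | $\left(kd-\binom k2\right)\beta$ | any $q\ge n$ |
| MSR | $d\ge2k-2$ | $(d-k+1)\beta$ | $k\alpha$ | any $q\ge2n-1$ |

**(b)** If $d+s+2t\le n-1$, every $(s,t)$-resilient code, linear or not, satisfies
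$$B\le\sum_{i=0}^{k-1}\min\{\alpha,(d-i)\beta\}.$$
The codes in (a) attain equality, so they achieve capacity for all such $s,t$ simultaneously.

**(c)** A regenerating code can be made universally resilient, without changing what is stored, if and only if it has a repair scheme in which each helper's transmission does not depend on the choice of the other helpers.

**(d)** For the codes in (a), repair takes $\beta$ Reed–Solomon decodings of length at most $n$ and reconstruction takes fewer than $2n\beta$, plus routine polynomial arithmetic.

### Earlier proofs

The proof in [1] rests on the product-matrix codes of Rashmi, Shah and Kumar [2]. There are two of these, each with its own symmetric block matrices, rank conditions, reconstruction proof and repair proof. The MSR code is built for $d=2k-2$ and then shortened, and [1] states the field size $q\ge4n$. The bound adapts the cut-set bounds of [3,4]. An extended treatment appears in [5].

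The simplest account of the MSR code that I know is that of Duursma and Wang [6, §§1.2, 2.1], which also uses shortening. Wang et al. [7] describe it with symmetric polynomials, a form they credit to Eid and Duursma. Lin et al. [8] give a matrix framework for MSR codes that covers all $d\ge2k-2$ directly. Ye and Barg [9] construct error-resilient MSR codes for all $d$, but their $\beta$ is exponential in $n$, so they do not give (a).

The explicit reconstruction algorithms are deferred in [1]. Han et al. [10] give one for the MSR code. It decodes the rows of an auxiliary matrix, locates the faulty nodes by counting errors in each column, and then solves for the message.

### What is new

We replace symmetric matrices by ordinary polynomials in two variables, restricted to lines.

- One construction and one proof cover MBR and MSR over the whole range, without shortening.
- The matrix reconstruction arguments are replaced by a single root count, Lemma 2.
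- The decoder has no stage that locates the faulty nodes.
- With different lines, Lemma 2 reaches $d=2k-3$. This is Section 4, which is not needed for Theorem 1.

Our codes descend from those of [2]. The substitution $(x,y)=(u+v,uv)$ makes our polynomials symmetric, and for $d=2k-2$ it gives a product-matrix MSR code. The idea of separating two summands by distinct multipliers is from [2]. Choosing the multipliers by a polynomial of degree $\alpha$, and decoding row by row, appear in [10]. Interpolation at the crossings of lines goes back to Chung and Yao [11]. Section 2.3 consists of the classical Singleton and cut-set arguments, written as direct counting.

The only outside result we use is Reed–Solomon decoding, and only for (d).

## 2. Proof of (a), (b) and (c)

Throughout, $\deg$ is total degree, $\deg_y$ is degree in $y$, and $\deg0=-\infty$.

### 2.1 A lemma on lines

Let $A\subseteq\mathbb F$. For each $a\in A$, take a line $L_a:\ y=ax+c_a$ of slope $a$, with no three lines through one point. Any two lines cross, and the crossings on a given line have distinct $x$-coordinates. The restriction of $G\in\mathbb F[x,y]$ to $L_a$ is
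$$G_a(x)=G(x,\,ax+c_a),$$
a polynomial of degree at most $\deg G$.

**Lemma 2.** Let $\deg_yP<k$ and $\deg Q<k-1$. Suppose that $P_a+\lambda_aQ_a=0$ for $k$ values of $a$, where either the scalars $\lambda_a$ are distinct or $Q=0$. Then $P=Q=0$.

*Proof.* Where two of these $k$ lines cross we have $P+\lambda_aQ=P+\lambda_bQ=0$, so $Q$ vanishes there. Thus each $Q_a$ has $k-1$ roots, which gives $Q_a=0$ and then $P_a=0$. As polynomials in $y$ over the field $\mathbb F(x)$, both $P$ and $Q$ now have the $k$ distinct roots $ax+c_a$ and degree less than $k$, so both are zero. ∎

### 2.2 The code

It suffices to treat $\beta=1$. For general $\beta$, use $\beta$ independent copies, each of which sees at most $s$ erasures and $t$ errors. Put
$$m=0\ \text{ (MBR)},\qquad m=k-1\ \text{ (MSR)},\qquad \alpha=d-m.$$
In both cases $m\le k-1\le\alpha$.

Label the nodes by a set $A$ of $n$ field elements. Fix a polynomial $\lambda(z)$ of degree exactly $\alpha$. In the MSR case we require $\lambda$ to be injective on $A$; we choose such a pair at the end of this subsection. Use the lines
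$$L_a:\ y=ax-a^2.$$
The lines $L_a$ and $L_b$ cross at $x=a+b$, so no three pass through one point.

**Encoding.** The message is a pair $P,Q\in\mathbb F[x,y]$ with
$$\deg P<\alpha,\qquad \deg_yP<k,\qquad \deg Q<m.$$
Node $a$ stores the $\alpha$ coefficients of
$$w_a=P_a+\lambda(a)\,Q_a .$$
The number of message symbols is
$$\sum_{j=0}^{k-1}(\alpha-j)+\binom{m+1}2=k\alpha-\binom k2+\binom{m+1}2 .$$
This is $kd-\binom k2$ for MBR and $k\alpha$ for MSR, as required.

**Any $k$ nodes determine the message.** Apply Lemma 2 to the difference of two messages that agree on those nodes.

**Any $d$ helpers determine a failed node $b$.** Helper $a$ sends the value of $w_a$ at the crossing of $L_a$ and $L_b$. Since that point lies on $L_b$,
$$w_a(a+b)=g(a),\qquad\text{where}\qquad g(z)=P_b(z+b)+\lambda(z)\,Q_b(z+b).\tag{1}$$
We have $\deg g<\alpha+m=d$, so any $d$ helpers determine $g$. Dividing $g$ by $\lambda$ gives quotient $Q_b(z+b)$ and remainder $P_b(z+b)$, and hence $w_b$.

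**Choice of $A$ and $\lambda$.** For MBR, or when $\gcd(\alpha,q-1)=1$, take $\lambda=z^\alpha$ and any $A$. Otherwise $\alpha\ge2$. Fix a set $S$ of $2n-1$ field elements and try $\lambda=z^\alpha+cz$ for each $c\in S$. A pair $a\ne b$ in $S$ has $\lambda(a)=\lambda(b)$ for at most one $c$. So some $c$ has at most $\binom{2n-1}2/(2n-1)=n-1$ such pairs. Delete one element from each pair, and let $A$ consist of $n$ of the remaining elements. This choice is deterministic and takes polynomial time.

### 2.3 Errors, erasures and optimality

**Lemma 3.** Let $v_1,\dots,v_N$ and $f$ be functions of the message, with $N>s+2t$. Then $f$ can be recovered from $(v_1,\dots,v_N)$ despite up to $s$ erasures and $t$ errors if and only if any $N-s-2t$ of the $v_i$ determine $f$.

*Proof.* It suffices to show that two messages can produce the same received word exactly when their vectors differ in at most $s+2t$ positions. If they produce the same word, each differing position is erased or is an error for one of them. Conversely, erase up to $s$ differing positions and split the rest into two groups of size at most $t$. The word that follows the first vector on one group and the second vector on the other can arise from both. ∎

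**Proof of (c).** Suppose the transmissions do not depend on the other helpers. Then any $k$ contents determine the message, and any $d$ of these fixed transmissions determine the failed node. Lemma 3 gives universal resilience.

Conversely, take the repair scheme for $s=n-1-d$ and $t=0$. It contacts all other nodes, so it specifies one transmission for each helper and failed node. Any $d$ of these transmissions suffice for repair. ∎

**Proof of (a).** The transmission $w_a(a+b)$ does not depend on the other helpers, so (c) applies to the code of Section 2.2. ∎

**Proof of (b).** Number $d+s+2t+1$ of the nodes $1,2,\dots$, and let each be repaired from the rest of them. By Lemma 3, nodes $1,\dots,k$ determine the message. By the same lemma, for $0\le i<k$, node $i+1$ is determined by the transmissions of nodes $1,\dots,i$ and of $d-i$ further helpers.

Once the contents of nodes $1,\dots,i$ are fixed, so are their transmissions. Node $i+1$ then has at most $q^{\min\{\alpha,(d-i)\beta\}}$ possible contents. The product of these numbers over $i$ bounds the number $q^B$ of messages.

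The $i$th term of the bound is $(d-i)\beta$ at the MBR point and $\alpha$ at the MSR point, so the codes in (a) attain equality. ∎

## 3. Proof of (d)

Reed–Solomon decoding [12] is the following fact: a polynomial of degree less than $r$ can be computed in polynomial time from its values at $r+2t$ or more distinct points, if at most $t$ of the values are wrong.

Take $\beta=1$ and discard the erased answers. By (1), repair is one decoding followed by one division.

For reconstruction we have $N\ge k+2t$ answers, at most $t$ of them wrong. We follow the proof of Lemma 2.

**Step 1: separate $P_a$ from $Q_a$.** If $m=0$ there is nothing to do. Otherwise, for $b\ne a$,
$$Q_a(a+b)=\frac{w_a(a+b)-w_b(a+b)}{\lambda(a)-\lambda(b)}.$$
For each $a$, compute these $N-1\ge(k-1)+2t$ values from the answers and decode with $r=k-1$. If the answer of $a$ is correct, at most $t$ values are wrong, so we obtain $Q_a$ and $P_a=w_a-\lambda(a)Q_a$. If the answer of $a$ is wrong, the outcome does not matter; record zero whenever decoding fails. We now have lists $(P_a)$ and $(Q_a)$, each with at most $t$ wrong entries.

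**Step 2: recover $G\in\{P,Q\}$ from its list.** Suppose $\deg G\le e$, and let $H$ be the homogeneous part of $G$ of degree $e$. The coefficient of $x^e$ in $G_a$ is $H(1,a)$. This is a polynomial in $a$ of degree less than $k$, because $\deg_yG<k$. One decoding therefore gives $H$. Subtract $H_a$ from every entry and repeat with $G-H$ and $e-1$. Correct entries stay correct.

Start with $e=\alpha-1$ for $P$ and $e=m-1$ for $Q$. The two steps use at most $N+\alpha+m=N+d<2n$ decodings. This completes the proof of Theorem 1. ∎

## 4. A further consequence: $d=2k-3$

Shah, Rashmi, Kumar and Ramchandran [13] proved that linear exact-repair MSR codes with $\beta=1$ do not exist for $k<d<2k-3$. Product-matrix codes cover $d\ge2k-2$. Lemma 2 settles the value in between, for which I know of no earlier construction with general $k$ and $n$.

**Theorem 4.** Let $k\ge3$, $d=2k-3<n$ and $\alpha=k-2$. Over any finite field of characteristic greater than $3\alpha n$, there is an explicit linear universally resilient code with $\beta=1$ and $B=k\alpha$.

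*Proof.* Take $A=\{1,\dots,n\}$. Every nonempty sum of at most $3\alpha$ elements of $A$, with repetition allowed, is nonzero in $\mathbb F$. Use the lines $L_a:\ y=ax-a^3$. The lines $L_a$ and $L_b$ cross at $x=a^2+ab+b^2$. For distinct $a,b,c$, the crossings of $L_b$ with $L_a$ and with $L_c$ differ in $x$ by $(a-c)(a+b+c)\ne0$. So no three lines pass through one point.

*Encoding.* The message is a triple $U,V,R\in\mathbb F[x,y]$, where $U$ and $V$ have degree less than $\alpha$, and $R$ is homogeneous of degree $\alpha-1$ or zero. It has $\alpha(\alpha+1)+\alpha=k\alpha$ symbols. Put
$$P=U-yR,\qquad Q=V+xR.$$
(These pairs form the planar version of Nédélec's finite-element space [14].) Node $a$ stores
$$w_a=P_a+aQ_a=U_a+aV_a+a^3R_a,$$
which has degree less than $\alpha$.

*Reconstruction.* Both $P$ and $Q$ have degree at most $\alpha<k-1$. By Lemma 2, any $k$ nodes determine them. The part of $Q$ of degree $\alpha$ is $xR$, which gives $R$, and then $U$ and $V$.

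*Repair of node $b$.* Let $\xi(z)=z^2+bz+b^2$. Helper $a$ again sends its value at the crossing, which is
$$w_a(\xi(a))=g(a),\qquad\text{where}\qquad g(z)=w_b(\xi(z))+(z-b)\,Q_b(\xi(z)).\tag{2}$$
By linearity, it suffices to show that $w_b=0$ if $g$ vanishes on a set $D$ of $d=2\alpha+1$ helpers. Let $\gamma$ be the coefficient of $x^\alpha$ in $Q_b$. Then
$$g(z)=\gamma z^{d}+\gamma(\alpha-1)b\,z^{d-1}+\text{lower terms}.$$
Since $g$ vanishes on $D$, we also have $g=\gamma\prod_{a\in D}(z-a)$. Comparing coefficients of $z^{d-1}$ gives
$$\gamma\Big((\alpha-1)b+\sum_{a\in D}a\Big)=0.$$
The bracket is a sum of $3\alpha$ elements of $A$, so $\gamma=0$ and $g=0$. When nonzero, the first summand of $g$ in (2) has even degree and the second has odd degree. They cannot cancel, so $w_b=0$.

The transmissions do not depend on the other helpers, so Theorem 1(c) gives universal resilience. ∎

## References

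1. K. V. Rashmi, N. B. Shah, K. Ramchandran and P. V. Kumar, *Regenerating codes for errors and erasures in distributed storage*, ISIT 2012. arXiv:1202.1050.
2. K. V. Rashmi, N. B. Shah and P. V. Kumar, *Optimal exact-regenerating codes for distributed storage at the MSR and MBR points via a product-matrix construction*, IEEE Trans. Inf. Theory 57 (2011). arXiv:1005.4178.
3. A. G. Dimakis, P. B. Godfrey, Y. Wu, M. J. Wainwright and K. Ramchandran, *Network coding for distributed storage systems*, IEEE Trans. Inf. Theory 56 (2010).
4. S. Pawar, S. El Rouayheb and K. Ramchandran, *Securing dynamic distributed storage systems against eavesdropping and adversarial attacks*, IEEE Trans. Inf. Theory 57 (2011).
5. N. B. Shah, K. V. Rashmi, K. Ramchandran and P. V. Kumar, *Information-theoretically secure erasure codes for distributed storage*. arXiv:1508.03787.
6. I. Duursma and H.-P. Wang, *Multilinear algebra for minimum storage regenerating codes*. arXiv:2006.16998.
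7. K. Wang, W. Ma, Z. Li, Y. Zhang, X. Li and G. Luo, *MSR codes with polynomial subpacketization via symmetric algebra and multivariate interpolation*. arXiv:2611.37207.
8. S.-J. Lin, W.-H. Chung, Y. S. Han and T. Y. Al-Naffouri, *A unified form of exact-MSR codes via product-matrix frameworks*, IEEE Trans. Inf. Theory 61 (2015).
9. M. Ye and A. Barg, *Explicit constructions of high-rate MDS array codes with optimal repair bandwidth*, IEEE Trans. Inf. Theory 63 (2017).
10. Y. S. Han, H.-T. Pai, R. Zheng and P. K. Varshney, *Update-efficient error-correcting product-matrix codes*. arXiv:1301.4620.
11. K. C. Chung and T. H. Yao, *On lattices admitting unique Lagrange interpolations*, SIAM J. Numer. Anal. 14 (1977).
12. L. R. Welch and E. R. Berlekamp, *Error correction for algebraic block codes*, US Patent 4,633,470 (1986).
13. N. B. Shah, K. V. Rashmi, P. V. Kumar and K. Ramchandran, *Interference alignment in regenerating codes for distributed storage: necessity and code constructions*. arXiv:1005.1634.
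14. J.-C. Nédélec, *Mixed finite elements in $\mathbb R^3$*, Numer. Math. 35 (1980).
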